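\documentclass{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the limit theorems for depth quantile functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the two limit theorems of Chandler and Polonik for depth quantile functions: a uniform Bahadur-Kiefer representation, and a functional central limit theorem for averages over pairs of observations. Both are derived from one deterministic statement, which is proved by evaluating the empirical depth function at two test points. Second derivatives, the structure of the exceptional set, and $U$-process theory are not needed.

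The theorems are obtained with their full uniformity and under weaker assumptions. Two formulas in the original statements have to be corrected, namely the coefficients of the linear term and the limiting covariance of the averages. It is shown that neither can hold as printed.
\end{abstract}

\section{Introduction}
Describing a data cloud in $\R^d$ by functions of one variable makes its geometry accessible to plots and to functional data analysis. The depth quantile functions of Chandler and Polonik (2021), referred to as CP below, are such a description. One slides the tip of a cone along a line through an anchor point, records the depth of the anchor within the cone, and takes the quantile function of this depth for a random tip. Averages of these functions are used for classification and anomaly detection (see also Chandler and Polonik, 2022).

The main theoretical results of CP are a Bahadur-Kiefer representation of the empirical depth quantile function (their Theorem 8.2), and the weak convergence of the averages, which is built on it (their Theorem 8.3). All references to CP are to the text of arXiv:1811.10178; we have not compared it with the journal version. The proofs there use second order expansions, four technical lemmas on derivatives, equi-Lipschitz continuity, compactness and the shape of an exceptional set, and bracketing bounds for a $U$-process. We are not aware of another proof. This note does the following:\\[5pt]
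(i) Derive both theorems from one deterministic proposition, with no result of CP being used;\\[3pt]
(ii) Remove assumption {\bf (A3)} of CP and all differentiability assumptions on the densities, and reduce their {\bf (A4)} to a null set condition;\\[3pt]
(iii) Correct one formula in each theorem, and prove that the corrections are necessary.\\[5pt]
The idea is as follows. A depth function is U-shaped. If it takes nearly the same value at both ends of an interval of probability slightly more than $\delta$, then this value is an upper bound for its $\delta$-quantile. With probability slightly less than $\delta$, it is a lower bound. Suitable intervals can be written down explicitly, so that no random function has to be inverted.

Several ingredients have precedents. Trapping a quantile by tests on the scale $n^{-1/2}$ is the device in Ghosh's (1971) proof of the Bahadur representation. Arguing path by path on an almost surely convergent version of the empirical process goes back at least to Pyke and Shorack (1968), and to Vervaat (1972) for inverses. The closest general result is the Hadamard differentiability of monotone rearrangement in Chernozhukov et al.\ (2010, Proposition 2), whose derivative has the same weighted form as our linear term. Their Proposition 3 passes to integrals through almost everywhere convergence, as we do. They assume a continuously differentiable curve and work on fixed compact sets of regular values, whereas depth functions can have kinks, which the quantile level is allowed to approach. From CP we keep the use of VC-classes, the splitting of the average into two terms, and the observation that the empirical and the true minimizing sets agree away from ties.

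Section~\ref{def} contains the definitions. The theorems are stated and compared with the original ones in section~\ref{results}, and section~\ref{proofs} gives the proofs.

\section{Depth functions and their quantiles}\label{def}
Let $F$ be a distribution on $\R^d$, $d\ge2$, and let $G$ be a distribution on $\R$, whose cdf is also written $G$. Throughout we assume:\\[5pt]
{\bf (B1)} {\em $F$ and $G$ have continuous, strictly positive densities $f$ and $g$, and $\sup_z(1+\|z\|)^{d-1+\gamma}f(z)<\infty$ for some $\gamma>0$.}\\[5pt]
This is implied by {\bf (A1)} and {\bf (A2)(i)} of CP. Fix an opening angle $\alpha\in(0,\pi)$ and put $\kappa=\cot(\alpha/2)$. For $x\in\R^d$, $u\in S^{d-1}$ and $s\ge0$, the hyperplane through $x$ with normal $u$ cuts the cone with tip $x+su$ into
\begin{align*}
A_{x,u}(s)&=\{x+tu+v:\ v\perp u,\ t+\kappa\|v\|\le s,\ t\ge0\},\\
B_{x,u}(s)&=\{x+tu+v:\ v\perp u,\ t+\kappa\|v\|\le s,\ t\le0\}.
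\end{align*}
For $s<0$ put $A_{x,u}(s)=A_{x,-u}(-s)$ and $B_{x,u}(s)=B_{x,-u}(-s)$. Let $\D$ be the class of all these sets, with the pseudometric $F(C\triangle C')$. For $\theta=(x,u,\delta)$ in $\Theta=\R^d\times S^{d-1}\times(0,1)$, the depth function and its quantile are
\begin{align*}
d_{x,u}(s)&=\min\big(F(A_{x,u}(s)),F(B_{x,u}(s))\big),\\
q(\theta)&=\inf\{t:\ G(s:d_{x,u}(s)\le t)\ge\delta\}.
\end{align*}
Replacing $F$ by the empirical distribution $F_n$ of an iid sample $X_1,\ldots,X_n$ from $F$ gives $\wh d_{x,u}$ and $\wh q$. We write
$$\nu_n=\sqrt n\,(F_n-F),\qquad Z_n(\theta)=\sqrt n\,\big(\wh q(\theta)-q(\theta)\big).$$
The sets grow as $s$ moves away from $0$, they all contain $x$, and $A_{x,u}(0)=\{x\}$. Hence $d_{x,u}$ and $\wh d_{x,u}$ are non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$.

\begin{lemma}\label{basic}
(a) Let $E\in\{A,B\}$. On $\{s\ne0\}$, the set $E_{x,u}(s)\in\D$ depends continuously on $(x,u,s)$, and $\partial_sF(E_{x,u}(s))$ exists, is continuous in $(x,u,s)$, and has the strict sign of $s$.\\[3pt]
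(b) For $\theta\in\Theta$, the set $\{s:d_{x,u}(s)\le q(\theta)\}$ is an interval $[s^l(\theta),s^r(\theta)]$ of $G$-measure $\delta$ with $s^l<0<s^r$, and $d_{x,u}(s^l)=d_{x,u}(s^r)=q(\theta)$. The functions $s^l,s^r$ and $q$ are continuous on $\Theta$.
\end{lemma}

The distance from a tie is measured by the continuous function
$$\Gamma(\theta)=\min_{i\in\{l,r\}}\big|F(A_{x,u}(s^i))-F(B_{x,u}(s^i))\big|.$$
Suppose $\Gamma(\theta)>0$. For $i\in\{l,r\}$, let $C^i(\theta)$ be the one of $A_{x,u}(s^i)$ and $B_{x,u}(s^i)$ with the smaller mass, this mass being $q(\theta)$. The function $d_{x,u}$ is then differentiable at $s^i$, and we put
$$\lambda^i=\frac{g(s^i)}{|d'_{x,u}(s^i)|},\qquad w^i=\frac{\lambda^i}{\lambda^l+\lambda^r},\qquad \phi_\theta=w^l\,\one_{C^l}+w^r\,\one_{C^r}.$$
For any function $\B$ on $\D$, $\B(\phi_\theta)$ stands for $w^l\B(C^l)+w^r\B(C^r)$. An $F$-bridge is a tight, centered Gaussian process with the covariance of $\nu_n$.

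\section{Large sample behavior}\label{results}
\subsection{The Bahadur-Kiefer representation}

\begin{theorem}\label{BK}
Assume {\bf (B1)}. Let $K>0$, $0<\epsilon<1/2$ and $\eta_n\sqrt n\to\infty$, and set
$\Theta_n=\{\theta:\|x\|\le K,\ \epsilon\le\delta\le1-\epsilon,\ \Gamma(\theta)\ge2\eta_n\}$. Then
$$\sup_{\theta\in\Theta_n}\big|Z_n(\theta)-\big[w^l\nu_n(C^l)+w^r\nu_n(C^r)\big]\big|=o_P(1).$$
On a suitable probability space there are $F$-bridges $\B^{(n)}$ on $\D$ for which the same holds with $\B^{(n)}$ in place of $\nu_n$.
\end{theorem}

{\sc Discussion.} The range $\Theta_n$ is exactly that of CP: $\|x\|\le K$, $u\in S^{d-1}$ and, in their notation, $\delta\in D_{x,u}(\eta_n,\epsilon)$. Their mixing proportion $\alpha_{x,u}(\delta)$ is our $w^r$, so that the linear term printed in their Theorem 8.2 reads
\begin{align}\label{printed}
w^r\nu_n(C^l)-w^l\nu_n(C^r).
\end{align}
The weights have to be interchanged and the sign has to be a plus; see Proposition~\ref{necessary}.

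\subsection{Averaged depth quantile functions}
We condition on $X_1=x_1$. Fix $K>0$, let $U=\{y\ne x_1:\|x_1+y\|\le2K\}$, and put
$$\theta(y,\delta)=\Big(\frac{x_1+y}2,\ \frac{x_1-y}{\|x_1-y\|},\ \delta\Big),\qquad
\wh q_{1,K}(\delta)=\frac1n\sum_{j\ge2:\,X_j\in U}\wh q\big(\theta(X_j,\delta)\big).$$
Let $J\subset(0,1)$ be a compact interval, for instance $J=[\epsilon,1-\epsilon]$. We assume that ties are negligible:\\[5pt]
{\bf (B2)} {\em For each $\delta\in J$, we have $\Gamma(\theta(y,\delta))>0$ for almost every $y\in U$.}\\[5pt]
{\sc Discussion of {\bf (B2)}.} Assumption {\bf (A4)} of CP, taken for both endpoints $s^l,s^r$ as it is used there, implies {\bf (B2)} for every $x_1$. Indeed, it requires among other things that
$$x\mapsto F\big(A_{x,u}(s^i(x,u,\delta))\big)-F\big(B_{x,u}(s^i(x,u,\delta))\big)$$
has a nonzero derivative in direction $u$ at each zero with $\|x\|\le K$. Along a ray $y=x_1-\rho u$, $\rho>0$, we have $\theta(y,\delta)=(x_1-\rho u/2,u,\delta)$. So the ties in $U$ on each ray are isolated, hence countable, and polar coordinates about $x_1$ give {\bf (B2)}.\\[5pt]
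An observation enters $\wh q_{1,K}$ in two ways: it determines a line, and it is counted in the cones belonging to the other lines. Accordingly, define
$$h_\delta(z)=q(\theta(z,\delta))\,\one_U(z),\qquad k_\delta(z)=\int_U\phi_{\theta(y,\delta)}(z)\,dF(y).$$
We write $Fh=\int h\,dF$.

\begin{theorem}\label{ave}
Assume {\bf (B1)} and {\bf (B2)}. Conditional on $X_1=x_1$, the process
$$\sqrt n\,\big(\wh q_{1,K}(\delta)-Fh_\delta\big),\qquad\delta\in J,$$
converges weakly, in the supremum norm, to a centered Gaussian process with continuous paths and covariance ${\rm Cov}_F(h_\delta+k_\delta,\ h_{\delta'}+k_{\delta'})$.
\end{theorem}

{\sc Remarks.} (i) The statistic and the centering are those of Theorem 8.3 of CP. The convergence in the supremum norm implies the convergence in the Skorokhod sense stated there.

(ii) The covariance printed in CP is ${\rm Cov}_F(h_\delta,h_{\delta'})$. It results from treating a $U$-process as degenerate whose kernel is centered given one argument, but not given the other. The remaining projection is what produces $k_\delta$.

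\subsection{Necessity of the corrections}
The printed formulas fail for every pair $F,G$ under consideration.

\begin{proposition}\label{necessary}
Assume {\bf (B1)}, and choose $K>0$ with $F(\|z\|\le2K)<1/3$. For all sufficiently small $\delta>0$, the following holds.\\[3pt]
(a) For $\|x\|\le K$ and all $u$, we have $\Gamma(\theta)>0$, and the difference between $Z_n(\theta)$ and (\ref{printed}) has a non-degenerate normal limit.\\[3pt]
(b) For every $x_1$, {\bf (B2)} holds with $J=\{\delta\}$, and ${\rm Var}_F(h_\delta+k_\delta)>{\rm Var}_F(h_\delta)$.
\end{proposition}

\section{Proofs}\label{proofs}
The plan is to remove the randomness first. We then prove a statement about convergent sequences $\theta_n$, from which Theorem~\ref{BK} follows by compactness and Theorem~\ref{ave} by bounded convergence.

We use the following standard fact (van der Vaart and Wellner, 1996: Theorems 2.5.2 and 2.6.7 for the Donsker property, Theorem 1.10.4 and Addendum 1.10.5 for the almost sure representation). {\em Let $\F$ be a uniformly bounded VC-subgraph class of functions $\psi_\tau(z)$, jointly Borel in $z$ and in a parameter $\tau$ ranging over a Euclidean Borel set. Then $\F$ is Donsker, and some probability space carries an $F$-bridge $\B$ on $\F$ with bounded, $L_2(F)$-continuous paths, and for each $n$ a sample of size $n$ from $F$, such that}
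\begin{align}\label{as}
\sup_{\psi\in\F}|\nu_n(\psi)-\B(\psi)|\to0\quad\text{\em almost surely.}
\end{align}
We take for $\F$ the indicators of the sets in $\D$ and of the lower orthants, together with the functions $h_\delta$ in the case of Theorem~\ref{ave}. With $t=\langle z-x,u\rangle$, each set in $\D$ is given by
$$\pm t\ge0,\qquad t\le s,\qquad\kappa^2(\|z-x\|^2-t^2)\le(s-t)^2$$
for some $x,u$ and $s\ge0$. These are three inequalities of degree at most two in $z$, so $\D$ is a VC-class. The orthants form a VC-class, and the subgraphs of the $h_\delta$ are nested. Thus the fact applies. All suprema below are suprema of jointly Borel functions over Borel sets, and hence measurable after completion.

\subsection{The deterministic step}

\begin{proposition}\label{key}
Let $F_n$ be any probability measures for which $\nu_n=\sqrt n(F_n-F)$ converges uniformly on $\D$ to a bounded continuous function $\B$. If $\theta_n\to\theta\in\Theta$ and $\sqrt n\,\Gamma(\theta_n)\to\infty$, then $Z_n(\theta_n)-\B(\phi_{\theta_n})\to0$. The same is true along subsequences.
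\end{proposition}

{\sc Proof.} Write $\theta_n=(x_n,u_n,\delta_n)$, $\wh d=\wh d_{x_n,u_n}$, and, for $i\in\{l,r\}$, $s_n^i=s^i(\theta_n)$ and $s^i=s^i(\theta)$. For any $a<0<b$,
\begin{align}\label{trap}
\begin{split}
G([a,b])>\delta_n&\ \Longrightarrow\ \wh q(\theta_n)\le\max\big(\wh d(a),\wh d(b)\big),\\
G([a,b])<\delta_n&\ \Longrightarrow\ \wh q(\theta_n)\ge\min\big(\wh d(a),\wh d(b)\big),
\end{split}
\end{align}
because $\wh d$ is at most the maximum on $[a,b]$, and at least the minimum outside.

It suffices to prove the claim along a further subsequence of any given subsequence. So we may assume that $C^i(\theta_n)=E^i_{x_n,u_n}(s^i_n)$ with letters $E^i\in\{A,B\}$ that do not depend on $n$. Put
$$e^i=\B\big(E^i_{x,u}(s^i)\big),\quad D^i=\partial_sF\big(E^i_{x,u}(s^i)\big),\quad
\mu^i=\frac{g(s^i)}{|D^i|},\quad L=\frac{\mu^le^l+\mu^re^r}{\mu^l+\mu^r}.$$
By Lemma~\ref{basic}, $s_n^i\to s^i$, $D^l<0<D^r$, $\lambda^i(\theta_n)\to\mu^i$, and $\B(\phi_{\theta_n})\to L$. It remains to show that $Z_n(\theta_n)\to L$.

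Fix $c\ne0$ and define the two test points
$$t^i_n=s^i_n+\frac{L+c-e^i}{D^i\sqrt n},\qquad i\in\{l,r\}.$$
Passing from $s_n^i$ to $t_n^i$ and from $F$ to $F_n$ changes the masses of the $A$-set and of the $B$-set by $O(n^{-1/2})=o(\Gamma(\theta_n))$. For large $n$, the minimum defining $\wh d(t^i_n)$ is therefore attained by the letter $E^i$. Omitting the subscripts $x_n,u_n$, the mean value theorem and Lemma~\ref{basic}(a) give
\begin{align*}
\sqrt n\big(\wh d(t^i_n)-q(\theta_n)\big)&=\sqrt n\big[F(E^i(t_n^i))-F(E^i(s^i_n))\big]+\nu_n(E^i(t^i_n))\\
&\to(L+c-e^i)+e^i=L+c
\end{align*}
for both values of $i$. Since $G([s_n^l,s_n^r])=\delta_n$, the choice of $L$ also gives
$$\sqrt n\big(G([t^l_n,t^r_n])-\delta_n\big)\to\sum_{i\in\{l,r\}}\mu^i(L+c-e^i)=c\,(\mu^l+\mu^r).$$
Now apply (\ref{trap}) to $[t_n^l,t_n^r]$. It yields $\limsup Z_n(\theta_n)\le L+c$ if $c>0$, and $\liminf Z_n(\theta_n)\ge L+c$ if $c<0$. Let $c\to0$.\hfill$\square$

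\subsection{Proofs of Theorems~\ref{BK} and \ref{ave}}

{\sc Proof of Theorem~\ref{BK}.} Fix an outcome for which (\ref{as}) holds. Every sequence $\theta_n\in\Theta_n$ stays in a compact subset of $\Theta$ and satisfies $\sqrt n\,\Gamma(\theta_n)\to\infty$. Applying Proposition~\ref{key} to convergent subsequences of near-maximizers, we obtain
$$\sup_{\theta\in\Theta_n}|Z_n(\theta)-\B(\phi_\theta)|\to0.$$
This is the second assertion, with $\B^{(n)}=\B$. The first follows from it, since $|\nu_n(\phi_\theta)-\B(\phi_\theta)|\le\sup_\D|\nu_n-\B|$, and it does not depend on the probability space.\hfill$\square$\\

{\sc Remark.} One may want the samples to be initial segments of a single iid sequence. For a Donsker class, a suitably enlarged space then carries $F$-bridges with $\sup_\D|\nu_n-\B^{(n)}|=o_P(1)$ (Dudley and Philipp, 1983), and the first assertion gives the second for these bridges.\\

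{\sc Proof of Theorem~\ref{ave}.} Replace the first point of each sample by $x_1$. This produces the conditional law, and it changes $\nu_n$ by at most $n^{-1/2}$ on $\F$, so that (\ref{as}) persists. Fix an outcome for which it holds. As $x_1\notin U$,
\begin{align}\label{split}
\sqrt n\big(\wh q_{1,K}(\delta)-Fh_\delta\big)=\nu_n(h_\delta)+\int_UZ_n(\theta(y,\delta))\,dF_n(y).
\end{align}
The first term tends to $\B(h_\delta)$ uniformly on $J$. This limit is continuous in $\delta$, because $\delta\mapsto h_\delta$ is continuous in $L_2(F)$ by Lemma~\ref{basic}(b).

Call the second term $\Lambda_n(\delta)$. Quantiles are monotone and commute with the addition of constants, so $|Z_n|\le\sup_\D|\nu_n|$, which is bounded in $n$. Since $\F$ contains the orthants, $F_n$ converges weakly to $F$. By Skorokhod's representation theorem, there are $Y_n\sim F_n$ and $Y\sim F$ on an auxiliary space with $Y_n\to Y$ almost surely.

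Let $\delta_n\to\delta$ in $J$. Almost surely $Y\notin\partial U$, and by {\bf (B2)}, almost surely $\Gamma(\theta(Y,\delta))>0$ if $Y\in U$. On the open set $\{\Gamma>0\}$ the minimizing letters are locally constant, so $\theta\mapsto\B(\phi_\theta)$ is continuous there by Lemma~\ref{basic}. Thus Proposition~\ref{key} gives
$$\one_U(Y_n)\,Z_n(\theta(Y_n,\delta_n))\to\one_U(Y)\,\B(\phi_{\theta(Y,\delta)})\quad\text{almost surely},$$
and by bounded convergence,
$$\Lambda_n(\delta_n)\to\Lambda(\delta):=\int_U\B(\phi_{\theta(y,\delta)})\,dF(y).$$
This holds for every convergent sequence in the compact set $J$. Hence $\Lambda$ is continuous and $\Lambda_n\to\Lambda$ uniformly.

We have shown that (\ref{split}) converges almost surely, uniformly on $J$, to the continuous process $\B(h_\delta)+\Lambda(\delta)$. Each $\Lambda(\delta)$ is an integral of values of $\B$ and lies in their closed linear span in $L_2$, so this process is centered Gaussian. By Fubini's theorem, its covariance is ${\rm Cov}_F(h_\delta+k_\delta,h_{\delta'}+k_{\delta'})$.\hfill$\square$

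\subsection{Proofs of Lemma~\ref{basic} and Proposition~\ref{necessary}}

{\sc Proof of Lemma~\ref{basic}.} (a) Replacing $u$ by $-u$ if necessary, we may assume $s>0$. When the parameters converge, the indicators converge outside a hyperplane and the surface of a cone, which are null sets. This gives the continuity of the sets. The substitution $\sigma=t+\kappa\|v\|$ has Jacobian one and yields
$$F(A_{x,u}(s))=\int_{-\infty}^s\int_{\{v\perp u:\ \kappa\|v\|\le\sigma\}}f\big(x+(\sigma-\kappa\|v\|)u+v\big)\,dv\,d\sigma,$$
and the same formula for $B_{x,u}(s)$ with $\kappa\|v\|\ge\sigma$. For $\sigma>0$ both inner integrals are positive, and it suffices to show that they are continuous in $(x,u,\sigma)$. If $u_n\to u$, identify $u_n^\perp$ with $u^\perp$ by rotations that tend to the identity and map $u$ to $u_n$. The argument of $f$ has norm at least $\|v\|-\|x\|$. By {\bf (B1)}, the integrand is therefore bounded, locally uniformly in the parameters, by a multiple of $(1+\|v\|)^{-(d-1+\gamma)}$. This is integrable over $\R^{d-1}$, and dominated convergence applies.

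(b) By (a), and since $0\le d_{x,u}(s)\le F(A_{x,u}(s))\to0$ as $s\to0$, the function $d_{x,u}$ is continuous, vanishes at $0$, and is strictly monotone on each half-line. As $s\to\pm\infty$, the two sets increase to the two half-spaces bounded by $x+u^\perp$, so $d_{x,u}$ has the same limit $m$ at both ends. For $0<t<m$, the set $\{d_{x,u}\le t\}$ is thus a compact interval about $0$ with $d_{x,u}=t$ at its endpoints. Its $G$-measure increases continuously and strictly from $0$ to $1$. This proves the first statement. Finally, $p=G(s^l)$ is the zero of
$$p\mapsto d_{x,u}\big(G^{-1}(p+\delta)\big)-d_{x,u}\big(G^{-1}(p)\big).$$
Near this zero, the function is strictly increasing in $p$ and continuous in $(p,\theta)$. Its change of sign persists under small changes of $\theta$, so $s^l$ is continuous, and with it $s^r$ and $q$.\hfill$\square$\\

{\sc Proof of Proposition~\ref{necessary}.} The interval $[s^l,s^r]$ contains $0$ and has $G$-measure $\delta$, so it shrinks to $0$ as $\delta\to0$, uniformly in $(x,u)$. The diameters and masses of the sets $A_{x,u}(s^i)$ therefore tend to $0$ uniformly. For $\|x\|\le K$, the masses of the $B$-sets are bounded away from $0$, because each contains a unit ball within a fixed bounded region. For small $\delta$ and $\|x\|\le K$, it follows that $\Gamma(\theta)>0$, and that $C^l,C^r$ are $A$-sets contained in $\{\|z\|\le2K\}$. They overlap only in a null set.

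(a) By Theorem~\ref{BK}, the difference equals $\nu_n(\psi)+o_P(1)$ with $\psi=(w^l-w^r)\one_{C^l}+\one_{C^r}$. This function equals $1$ almost everywhere on $C^r$ and vanishes outside a ball, so its variance is positive.

(b) We have just verified {\bf (B2)}. Write $h=h_\delta$ and $k=k_\delta$. Since $F\phi_\theta=q(\theta)$, we have $Fk=Fh>0$. As $hk\ge0$,
$${\rm Var}_F(h+k)-{\rm Var}_F(h)=Fk^2+2F(hk)-3(Fk)^2\ge Fk^2-3(Fk)^2.$$
The function $k$ vanishes outside $\{\|z\|\le2K\}$. So the Cauchy-Schwarz inequality gives $(Fk)^2\le F(\|z\|\le2K)\,Fk^2<Fk^2/3$.\hfill$\square$

\section{References}
\begin{description}
\item Chandler, G. and Polonik, W. (2021): Multiscale geometric feature extraction for high-dimensional and non-Euclidean data with applications. {\em Ann. Statist.} {\bf 49}, 988-1010. arXiv:1811.10178.
\item Chandler, G. and Polonik, W. (2022): Antimodes and graphical anomaly exploration via adaptive depth quantile functions. arXiv:2201.06682.
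\item Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2010): Quantile and probability curves without crossing. {\em Econometrica} {\bf 78}, 1093-1125. arXiv:0704.3649.
\item Dudley, R.M. and Philipp, W. (1983): Invariance principles for sums of Banach space valued random elements and empirical processes. {\em Z. Wahrsch. Verw. Gebiete} {\bf 62}, 509-552.
\item Ghosh, J.K. (1971): A new proof of the Bahadur representation of quantiles and an application. {\em Ann. Math. Statist.} {\bf 42}, 1957-1961.
\item Pyke, R. and Shorack, G.R. (1968): Weak convergence of a two-sample empirical process and a new approach to Chernoff-Savage theorems. {\em Ann. Math. Statist.} {\bf 39}, 755-771.
\item van der Vaart, A.W. and Wellner, J.A. (1996): {\em Weak Convergence and Empirical Processes.} Springer, New York.
\item Vervaat, W. (1972): Functional central limit theorems for processes with positive drift and their inverses. {\em Z. Wahrsch. Verw. Gebiete} {\bf 23}, 245-253.
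\end{description}
\end{document}
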